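\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Ocal}{\mathcal O}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Dcal}{\mathcal D}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\PrL}{\mathrm{Pr}^L}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\CAlg}{CAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{construction}[subsubsection]{Construction}
\newtheorem{remark}[subsubsection]{Remark}

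\title{Tannaka duality and pro-representability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Stefanich's theorem that Tannaka duality for geometric
stacks requires no tameness conditions, in both its spectral and its abelian
form. The key point is that tensoring with a flat sheaf is a filtered colimit of
internal Hom functors. The proof uses no sheaves of categories, no K\"unneth
formula, and no earlier Tannaka duality theorem for stacks.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a flat affine group scheme. Twisting by a $G$-torsor over a ring $R$
turns representations of $G$ into $R$-modules. This operation is a \emph{tensor
functor}, meaning that it is symmetric monoidal and preserves colimits. Tannaka
duality asks whether all tensor functors arise in this way.

Torsors are the points of $BG$, and representations are the quasicoherent
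sheaves on it. One may therefore ask the same question with any geometric stack
$X$, classical or spectral, in place of $BG$. Lurie answered it for functors
which respect flatness:

\begin{theorem}[\cite{Lur,DAG,SAG}]\label{thm lurie}
Let $X$ be a quasi-compact geometric stack with affine diagonal, and let $Y$ be
a geometric stack.
\begin{enumerate}[\normalfont (1)]
\item Pullback identifies $\Hom(Y,X)$ with the space of tensor functors
$\QCoh(X)^\cn\to\QCoh(Y)^\cn$ which preserve flat sheaves.
\item When $X$ and $Y$ are classical, it identifies $\Hom(Y,X)$ with the space
of tensor functors $\QCoh(X)^\heartsuit\to\QCoh(Y)^\heartsuit$ which preserve
flat sheaves and monomorphisms with flat cokernel.
\end{enumerate}
\end{theorem}

The requirements involving flatness are known as tameness. They were first shown
to be redundant for special $X$: for schemes by Brandenburg and Chirvasitu
\cite{BC}, for stacks with enough vector bundles by Sch\"appi \cite{Sch}, and
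for algebraic spaces by Bhatt \cite{Bha}. Hall and Rydh \cite{HR} and Bhatt and
Halpern-Leistner \cite{BHL} traded them for finiteness conditions on the stack
and the functor. Analogues over animated rings were recently obtained by
Mundinger and Sahai \cite{MS}. The general result is due to Stefanich:

\begin{theorem}[\cite{Ste} theorem 1.0.3]\label{thm main}
Let $X$ be a quasi-compact geometric stack with quasi-affine diagonal, and let
$Y$ be a geometric stack.
\begin{enumerate}[\normalfont (1)]
\item Pullback identifies $\Hom(Y,X)$ with the space of all tensor functors
$\QCoh(X)^\cn\to\QCoh(Y)^\cn$.
\item When $X$ and $Y$ are classical and the diagonal of $X$ is affine, it also
identifies $\Hom(Y,X)$ with the space of all tensor functors
$\QCoh(X)^\heartsuit\to\QCoh(Y)^\heartsuit$.
\end{enumerate}
\end{theorem}

The proofs in \cite{Ste} start from a K\"unneth formula for completed tensor
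products of Grothendieck prestable categories, and from a theory of almost rigid
algebras in monoidal $(\infty,2)$-categories. Part (1) is then deduced either
from a further duality theorem of Lurie (\cite{SAG} theorem 9.2.0.2) or from an
affineness theorem for sheaves of categories. Part (2) is deduced from a second
affineness theorem together with theorem \ref{thm lurie}.

Our purpose is to prove theorem \ref{thm main} directly, with none of these
ingredients. The affineness theorems and tensor product formulas of \cite{Ste}
have their own interest, and we do not reprove them.

The idea is easiest to see in the classical setting. Let $p:U\to X$ be an affine
atlas, let $A=p_*\Ocal_U$, and let $F$ be a tensor functor with values in
$R$-modules. By descent, everything comes down to the faithful flatness of
$F(A)$. The functor $N\mapsto\Gamma(X,A\otimes N)$ is left exact, so it is a
filtered colimit of functors $\Hom(P_i,-)$. We observe that this formula for
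global sections is automatically a formula for sheaves:
\[
A\otimes N=\colim_i\,[P_i,N],
\]
where the brackets denote internal Homs. This is a matter of adjunctions when
$N$ is pushed forward from $U$, and it follows for all $N$ by left exactness.
Applying $F$ to the case $N=\Ocal_X$ exhibits $F(A)\otimes_R-$ as a retract of
the left exact functor $\colim_i\Hom_R(FP_i,-)$. Hence $F(A)$ is flat, and
faithfulness can be read off from the same retraction.

In the spectral setting the argument gives the following:

\begin{theorem}\label{thm intro amplitude}
Let $X$ be a quasi-compact geometric stack with quasi-affine diagonal, and let
$R$ be a connective $E_\infty$-ring. Every right t-exact tensor functor
$\QCoh(X)\to\Mod_R$ preserves objects of Tor-amplitude $\leq0$.
\end{theorem}

The objects in question need not be connective. This matters because $A$ can
fail to be connective when the diagonal is only quasi-affine. In that case we
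pass from $F(A)$ to a flat cover of $\Spec(R)$ by a lemma of commutative algebra.

The closest earlier argument is Sch\"appi's (\cite{Sch} theorems 1.3.1 and
1.3.2). Assuming that there are enough vector bundles, he pro-represents the
fiber functor by vector bundles, writes $A$ as the colimit of their duals, and
deduces tameness. Our contribution is that the $P_i$ need not be dualizable. The
displayed formula is also a relative of Lazard's theorem and of Deligne's
formula for sections over an open set \cite{Del}, and the way it passes through
$F$ is familiar from the calculus of trace-class maps \cite{CS}. The final
descent step is essentially Lurie's \cite{Lur,DAG}. The use of idempotent
algebras to handle a quasi-affine atlas comes from \cite{BHL}, and appears in
\cite{Ste} section 4.2. There it is combined with a classification of compact
idempotent algebras, which theorem \ref{thm intro amplitude} lets us avoid.

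\subsection{Conventions and notation}

Categories are $\infty$-categories, and rings and algebras are $E_\infty$. We
index t-structures homologically, and call an object coconnective if it lies in
degrees $\leq0$. Tensor functors are the morphisms of $\CAlg(\PrL)$. We write
$\Hom$ for mapping spaces and $[-,-]$ for internal Homs.

As in \cite{Ste}, geometric stacks are the fpqc sheaves on connective rings
which can be built from affine schemes using coproducts and realizations of flat
groupoids. The classical ones are those with an atlas by spectra of discrete
rings. We call $X$ \emph{quasi-geometric} if it is a quasi-compact geometric
stack with quasi-affine diagonal. For such $X$ we always fix a faithfully flat
map $p:U\to X$ with $U$ affine, and we put
\[
A=p_*\Ocal_U,\qquad Q=\operatorname{cofib}(\Ocal_X\to A).
\]
The map $p$ is quasi-affine, and it is affine if the diagonal of $X$ is.

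We will use the following foundational facts.

\begin{enumerate}[\normalfont (F1)]
\item (\cite{SAG} sections D.6.3 and 9.1.3.) The categories $\Mod_R$,
$\Mod_R^\cn$ and $\Mod_R^\heartsuit$ satisfy flat descent. If $X$ is
quasi-geometric, then $\QCoh(X)^\cn$ is presentable, its stabilization is
$\QCoh(X)$, and $p^*$ is t-exact and conservative. In particular, coconnective
sheaves are closed under filtered colimits, and tensor functors
$\QCoh(X)^\cn\to\Mod_R^\cn$ are the same as right t-exact tensor functors
$\QCoh(X)\to\Mod_R$.

\item (\cite{DAG} sections 2.4 and 3.2.) Let $q:W\to X$ be quasi-affine, with
$X$ quasi-geometric. Then $q_*$ preserves colimits, satisfies base change and
the projection formula, and gives a tensor equivalence
$\QCoh(W)=\Mod_{q_*\Ocal_W}(\QCoh(X))$. The sheaf $q_*\Ocal_W$ is bounded below,
and $W\to\Spec_X(\tau_{\geq0}q_*\Ocal_W)$ is a quasi-compact open immersion. For
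$f:\Spec(R)\to X$, pullback of functions identifies the space of lifts of $f$ to
$W$ with the space of $R$-algebra maps $f^*q_*\Ocal_W\to R$ (\cite{DAG} lemma
3.2.8).

\item (\cite{HA} section 4.8.5.) Let $F:\Ccal\to\Dcal$ be a tensor functor and
let $B$ be an algebra in $\Ccal$. The space of extensions of $F$ to a tensor
functor $\Mod_B(\Ccal)\to\Dcal$ is the space of algebra maps $F(B)\to1_\Dcal$.
In particular, for rings $B$ and $R$, tensor functors $\Mod_B\to\Mod_R$ are the
same as ring maps $B\to R$, and likewise for the abelian categories of modules
over discrete rings.

\item (\cite{SAG} section A.8.1.) An accessible left exact functor $h$ from a
presentable category to spaces is a small filtered colimit of corepresentable
functors. (For suitable $\kappa$, the pairs $(P,x)$ with $P$ a $\kappa$-compact
object and $x\in h(P)$ form a category with finite limits, whose opposite
indexes the colimit.)
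\end{enumerate}

\section{Tor-amplitude}\label{section amplitude}

This section contains the main argument. In \ref{subsection formula} we express
tensoring with a sheaf of Tor-amplitude $\leq0$ in terms of internal Homs. In
\ref{subsection preservation} we apply a tensor functor to this expression and
obtain theorem \ref{thm intro amplitude}. Throughout, $X$ is a quasi-geometric
stack.

\subsection{Tensor products as colimits of internal Homs}
\label{subsection formula}

\begin{definition}
An object $E$ of $\QCoh(X)$ has \emph{Tor-amplitude $\leq n$} if $E\otimes N$
lies in $\QCoh(X)_{\leq n}$ for every coconnective $N$.
\end{definition}

It is enough to test this on objects $N$ of the heart, since these generate the
coconnective objects under desuspensions, extensions and filtered colimits. A
module over a connective ring is flat exactly when it is connective and has
Tor-amplitude $\leq0$ (\cite{HA} theorem 7.2.2.15).

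\begin{construction}\label{construction theta}
Let $E$ be a sheaf of Tor-amplitude $\leq0$, and put
$h(N)=\Hom(\Ocal_X,E\otimes N)$. This functor on $\QCoh(X)$ is accessible and
left exact. It inverts the maps $\tau_{\geq0}N\to N$, because
$E\otimes\tau_{\leq-1}N$ lies in degrees $\leq-1$. Finite limits in
$\QCoh(X)^\cn$ are the connective covers of those in $\QCoh(X)$, so the
restriction of $h$ to $\QCoh(X)^\cn$ is still left exact.

By (F4), there are a cofiltered diagram of \emph{connective} sheaves $P_i$ and a
compatible family of maps $x_i:\Ocal_X\to E\otimes P_i$ such that
\begin{equation}\label{eq prorep}
\colim_i\Hom(P_i,N)\longrightarrow\Hom(\Ocal_X,E\otimes N),\qquad
\varphi\mapsto(\id_E\otimes\varphi)\circ x_i
\end{equation}
is an equivalence for connective $N$. Both sides depend only on $\tau_{\geq0}N$,
so it is an equivalence for all $N$.

Now let $F:\QCoh(X)\to\Dcal$ be any tensor functor. A map
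$\varphi:FP_i\otimes T\to M$ in $\Dcal$ gives rise to the composite
\[
T\xrightarrow{Fx_i\otimes\id}FE\otimes FP_i\otimes T
\xrightarrow{\id\otimes\varphi}FE\otimes M.
\]
This is natural in $T$, $M$ and $i$, so by the Yoneda lemma it defines a natural
map
\[
\theta^F(M):\colim_i\,[FP_i,M]\longrightarrow FE\otimes M.
\]
When $F$ is the identity we write $\theta$ for $\theta^F$.
\end{construction}

\begin{remark}\label{remark square}
The maps $\theta$ and $\theta^F$ are related as follows. For a sheaf $N$ and a
map $u:FN\otimes M'\to M$ in $\Dcal$, there is a commutative square
\begin{equation}\label{eq square}
\begin{tikzcd}[column sep=huge]
{\colim_i F[P_i,N]\otimes M'} \arrow{r}{F\theta(N)\otimes\id} \arrow{d}
 & FE\otimes FN\otimes M' \arrow{d}{\id\otimes u}\\
{\colim_i\,[FP_i,M]} \arrow{r}{\theta^F(M)} & FE\otimes M.
\end{tikzcd}
\end{equation}
On the $i$-th term, the left vertical arrow is adjoint to
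\[
FP_i\otimes F[P_i,N]\otimes M'\xrightarrow{F(\ev)\otimes\id}FN\otimes M'
\xrightarrow{u}M.
\]
Both paths around the square insert $Fx_i$, then apply $F(\ev)$, and then apply
$u$.
\end{remark}

\begin{proposition}\label{prop formula}
The map $\theta(N):\colim_i\,[P_i,N]\to E\otimes N$ is an equivalence for every
coconnective sheaf $N$.
\end{proposition}

We will reduce to sheaves pushed forward from $U$ by means of a standard lemma.

\begin{lemma}\label{lemma A and Q}
The sheaves $A$ and $Q$ have Tor-amplitude $\leq0$.
\end{lemma}

\begin{proof}
Let $N$ be coconnective. Then $A\otimes N=p_*p^*N$ is coconnective, since $p^*$
is t-exact and hence $p_*$ is left t-exact. The counit provides a retraction of
$p^*N\to p^*p_*p^*N$. Thus $p^*(Q\otimes N)$ is a summand of $p^*(A\otimes N)$,
and so $Q\otimes N$ is coconnective.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop formula}]
\emph{Step 1: $\theta^{p^*}(V)$ is an equivalence for every $V$ in $\QCoh(U)$.}
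As $U$ is affine, $\Hom(\Ocal_U,-)$ commutes with filtered colimits. It
therefore sends $\theta^{p^*}(V)$ to the map
\[
\colim_i\Hom(p^*P_i,V)\longrightarrow\Hom(\Ocal_U,p^*E\otimes V),\qquad
\varphi\mapsto(\id\otimes\varphi)\circ p^*x_i.
\]
By adjunction and the projection formula, this is the equivalence
\eqref{eq prorep} for $N=p_*V$. Applying this to all shifts of $V$, we find that
$\theta^{p^*}(V)$ is an isomorphism on all homotopy groups.

\emph{Step 2: $\theta(p_*V)$ is an equivalence.}
Consider \eqref{eq square} with $F=p^*$, $M'=\Ocal_U$, and $u$ the counit
$p^*p_*V\to V$. Since $p_*$ preserves colimits, the adjoint square is
\[
\begin{tikzcd}[column sep=huge]
{\colim_i\,[P_i,p_*V]} \arrow{r}{\theta(p_*V)} \arrow{d}
 & E\otimes p_*V \arrow{d}\\
{\colim_i p_*[p^*P_i,V]} \arrow{r}{p_*\theta^{p^*}(V)} & p_*(p^*E\otimes V).
\end{tikzcd}
\]
The left arrow is an equivalence, because both $i$-th terms represent the
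functor $T\mapsto\Hom(p^*P_i\otimes p^*T,V)$. The right arrow is an equivalence
by the projection formula, and the bottom arrow by step 1. Hence so is the top
arrow.

\emph{Step 3: the general case.}
Let $D(N)$ be the fiber of $\theta(N)$. The functor $D$ is exact. It preserves
coconnective objects, because $E$ has Tor-amplitude $\leq0$, the $P_i$ are
connective, and the colimit is filtered. By step 2 it vanishes on
$A\otimes N=p_*p^*N$ for all $N$. The cofiber sequence
$N\to A\otimes N\to Q\otimes N$ thus gives $D(N)=\Omega D(Q\otimes N)$, and by
iteration
\[
D(N)=\Omega^nD(Q^{\otimes n}\otimes N)\qquad\text{for all }n\geq0.
\]
If $N$ is coconnective then so is $Q^{\otimes n}\otimes N$, by lemma
\ref{lemma A and Q}. Hence $D(N)$ lies in degrees $\leq-n$ for every $n$. All
homotopy groups of the module $p^*D(N)$ then vanish, and so $D(N)=0$.
\end{proof}

\subsection{Preservation of Tor-amplitude}\label{subsection preservation}

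We can now prove theorem \ref{thm intro amplitude}, in the following notation.

\begin{theorem}\label{thm amplitude}
Let $R$ be a connective ring and let $F:\QCoh(X)\to\Mod_R$ be a right t-exact
tensor functor. If $E$ has Tor-amplitude $\leq0$, then so does $FE$.
\end{theorem}

\begin{proof}
Let $M$ be a discrete $R$-module, and put $N=\tau_{\leq0}\Ocal_X$. The map
$M\to FN\otimes_RM$ induced by $\Ocal_X\to N$ has fiber
$F(\tau_{\geq1}\Ocal_X)\otimes_RM$, which lies in degrees $\geq1$. So it becomes
an equivalence after applying $\tau_{\leq0}$, and truncation gives it a
retraction $u:FN\otimes_RM\to M$.

Form the square \eqref{eq square} for this $u$. Its top arrow is an equivalence
by proposition \ref{prop formula}, and its right arrow has a section. Therefore
its bottom arrow has a section, and $FE\otimes_RM$ is a retract of
$\colim_i\,[FP_i,M]$. This colimit is coconnective, since each $FP_i$ is
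connective and $M$ is discrete.
\end{proof}

\section{Tannaka duality}\label{section tannaka}

Here we prove part (1) of theorem \ref{thm main}. In \ref{subsection covers} we
use theorem \ref{thm amplitude} to find a flat cover over which a given tensor
functor factors through the atlas. In \ref{subsection descent} we conclude by
descent. We continue to assume that $X$ is quasi-geometric.

\subsection{Flat covers}\label{subsection covers}

\begin{proposition}\label{prop cover}
Let $R$ be a connective ring and let $F:\QCoh(X)\to\Mod_R$ be a right t-exact
tensor functor. There is a map of $R$-algebras $F(A)\to R'$ with $R'$ faithfully
flat over $R$.
\end{proposition}

When the diagonal is affine we will simply take $R'=F(A)$. The next lemma is
needed only for the quasi-affine case. Its construction is a pro-Zariski cover,
in the spirit of \cite{BS}. Recall that an $S$-algebra $L$ is idempotent if
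multiplication $L\otimes_SL\to L$ is an equivalence.

\begin{lemma}\label{lemma idempotent}
Let $S$ be a connective ring, and let $L$ be an idempotent $S$-algebra which is
bounded below and has Tor-amplitude $\leq0$. There is a flat $S$-algebra $S'$
with the following properties:
\begin{enumerate}[\normalfont (a)]
\item The map $S'\to S'\otimes_SL$ is an equivalence.
\item If $T$ is a connective $S$-algebra with $S'\otimes_ST=0$, then
$L\otimes_ST=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two elementary facts. First, if a filtered colimit of rings vanishes,
then so does one of its terms, because $1=0$ holds at some stage. Second, a
bounded below module $K$ over a connective ring $T$ vanishes if
$K\otimes_T\pi_0T$ does, because this base change leaves the lowest nonzero
homotopy group unchanged.

Let $\Lambda$ be the set of finite subsets $\sigma\subseteq\pi_0S$ such that
$L\otimes_S\pi_0S/(\sigma)=0$. Define
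\[
S_\sigma=\prod_{f\in\sigma}S[f^{-1}],\qquad
S'=\bigotimes_{\sigma\in\Lambda}S_\sigma,
\]
where the tensor product is the filtered colimit of the finite tensor products
over $S$. Then $S'$ is flat over $S$, and each $\sigma\in\Lambda$ generates the
unit ideal of $\pi_0S'$.

To prove (a), we first show that $M\to\pi_0(L\otimes_SM)$ is injective for every
discrete $S'$-module $M$. Let $m$ be in the kernel, and let $I\subseteq\pi_0S$
be its annihilator. Since $L$ has Tor-amplitude $\leq0$, the injection
$\pi_0S/I\to M$ induces an injection
\[
\pi_0(L\otimes_S\pi_0S/I)\longrightarrow\pi_0(L\otimes_SM).
\]
It sends $1$ to $1\otimes m=0$, so the ring $L\otimes_S\pi_0S/I$ vanishes. By
the first fact, $I$ contains some $\sigma\in\Lambda$. As $\sigma$ kills $m$ and
generates the unit ideal of $\pi_0S'$, we get $m=0$.

Let $K$ be the fiber of $S'\to S'\otimes_SL$. For $M$ as above, $K\otimes_{S'}M$
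is the fiber of $M\to L\otimes_SM$, which is a map of coconnective modules that
is injective on $\pi_0$. So $K$ has Tor-amplitude $\leq-1$ over $S'$.
Idempotence of $L$ gives $K\otimes_SL=0$, and hence $K\otimes_{S'}K=K$. Thus $K$
has Tor-amplitude $\leq-n$ for every $n$, and $K\otimes_{S'}\pi_0S'=0$. Since
$K$ is bounded below, the second fact gives $K=0$.

Now let $T$ be as in (b). By the first fact there are
$\sigma_1,\dots,\sigma_n\in\Lambda$ with
\[
S_{\sigma_1}\otimes_S\cdots\otimes_SS_{\sigma_n}\otimes_ST=0.
\]
This says that every product $f_1\cdots f_n$ with $f_k\in\sigma_k$ is nilpotent
in $\pi_0T$. So $\pi_0T$ is killed by a power of the finitely generated ideal
$(\sigma_1)\cdots(\sigma_n)$. It therefore has a finite filtration in which each
quotient is a module over one of the rings $\pi_0S/(\sigma_k)$. The functor
$L\otimes_S-$ kills such modules, so $L\otimes_S\pi_0T=0$. The second fact,
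applied to the $T$-module $L\otimes_ST$, gives (b).
\end{proof}

\begin{proof}[Proof of proposition \ref{prop cover}]
Put $L=F(A)$. By lemma \ref{lemma A and Q} and theorem \ref{thm amplitude}, the
last two terms of the cofiber sequence $R\to L\to F(Q)$ have Tor-amplitude
$\leq0$ over $R$. Consequently:
\begin{itemize}
\item[$(\ast)$] For every discrete $R$-module $M$, the module $L\otimes_RM$ is
coconnective and the map $M\to\pi_0(L\otimes_RM)$ is injective.
\end{itemize}
If $X$ has affine diagonal then $A$ and $L$ are connective. In this case
$(\ast)$ shows that $L$ is faithfully flat, and we are done.

In general, let $\overline U=\Spec_X(\tau_{\geq0}A)$. This stack is affine over
$X$, hence quasi-geometric. By (F2), the map $j:U\to\overline U$ is a
quasi-compact open immersion. The algebra $j_*\Ocal_U$ is bounded below, and the
formula $j_*\Ocal_U\otimes-=j_*j^*$ shows that it is idempotent and has
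Tor-amplitude $\leq0$. Let $S$ be the connective $R$-algebra $F(\tau_{\geq0}A)$.
Then $F$ induces a right t-exact tensor functor
\[
\QCoh(\overline U)=\Mod_{\tau_{\geq0}A}(\QCoh(X))\longrightarrow\Mod_S
\]
which sends $j_*\Ocal_U$ to $L$. So $L$ is a bounded below idempotent
$S$-algebra. It has Tor-amplitude $\leq0$ over $S$, by theorem
\ref{thm amplitude} applied to $\overline U$.

Let $R'$ be the algebra $S'$ supplied by lemma \ref{lemma idempotent}. By (a) it
receives an algebra map $L\to R'\otimes_SL=R'$. For a discrete $R$-module $M$ we
have
\[
R'\otimes_RM=R'\otimes_S(L\otimes_RM),
\]
which is coconnective by $(\ast)$ and the flatness of $R'$ over $S$. As $R'$ is
connective, it is flat over $R$. Finally, let $k$ be a residue field of
$\pi_0R$. Then $L\otimes_Rk\neq0$ by $(\ast)$, and (b) applied to
$T=S\otimes_Rk$ gives $R'\otimes_Rk\neq0$. Hence $R'$ is faithfully flat.
\end{proof}

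\subsection{Descent}\label{subsection descent}

\begin{theorem}\label{thm tannaka}
For every geometric stack $Y$, pullback defines an equivalence
\[
\Hom(Y,X)\longrightarrow\Hom_{\CAlg(\PrL)}(\QCoh(X)^\cn,\QCoh(Y)^\cn).
\]
\end{theorem}

\begin{proof}
By flat descent, both sides take colimits of stacks in the variable $Y$ to
limits. We may therefore assume that $Y=\Spec(R)$. By (F1), the target is then
the space $X^\otimes(R)$ of right t-exact tensor functors $\QCoh(X)\to\Mod_R$.
We must show that the fibers of $\eta:X(R)\to X^\otimes(R)$ are contractible.

We claim that the square
\[
\begin{tikzcd}
U(R) \arrow{r}{\id} \arrow{d}[swap]{p} & U(R) \arrow{d}{\eta p}\\
X(R) \arrow{r}{\eta} & X^\otimes(R)
\end{tikzcd}
\]
is cartesian. By (F3), $U(R)$ is the space of all tensor functors
$\QCoh(U)\to\Mod_R$. So the fiber of $\eta p$ over a functor $F$ is the space of
extensions of $F$ to $\QCoh(U)=\Mod_A(\QCoh(X))$. By (F3) again, this is the
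space of $R$-algebra maps $F(A)\to R$. Given $f\in X(R)$, the induced map between
vertical fibers sends a lift $g$ of $f$ to the map
\[
f^*A=g^*p^*p_*\Ocal_U\longrightarrow g^*\Ocal_U=R.
\]
This assignment is an equivalence by the last assertion of (F2), which proves
the claim. Comparing horizontal fibers, we see that the fiber of $\eta$ over $F$
is contractible whenever $F$ lies in the image of $\eta p$, that is, whenever
there is an $R$-algebra map $F(A)\to R$.

Now fix an arbitrary $F\in X^\otimes(R)$. For a connective $R$-algebra $T$, let
$Z(T)$ be the fiber of $X(T)\to X^\otimes(T)$ over $T\otimes_RF(-)$. Both $X$
and $X^\otimes$ satisfy flat descent, the latter by (F1), so $Z$ does as well.
By the previous paragraph, $Z(T)$ is contractible whenever there is an
$R$-algebra map $F(A)\to T$. This applies to every term of the \v Cech nerve
$R'^\bullet$ of the cover $R\to R'$ from proposition \ref{prop cover}. Hence
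$Z(R)=\Tot Z(R'^\bullet)$ is contractible.
\end{proof}

\section{The abelian variant}

It remains to prove part (2) of theorem \ref{thm main}. In
\ref{subsection flat abelian} we carry out the argument of section
\ref{section amplitude} for abelian categories, and in
\ref{subsection descent abelian} we descend as before.

Throughout this section $X$ is a classical quasi-compact geometric stack with
affine diagonal, and $U$ is classical. All rings, modules and sheaves are
discrete, and all operations on them are underived. Since $p$ is affine and
faithfully flat, the functors $p^*$ and $p_*$ are exact and faithful, preserve
colimits, and satisfy the projection formula. Moreover $U=\Spec_X(A)$ and
$\QCoh(U)^\heartsuit=\Mod_A(\QCoh(X)^\heartsuit)$.

\subsection{Faithful flatness}\label{subsection flat abelian}

\begin{proposition}\label{prop flat abelian}
For every tensor functor $F:\QCoh(X)^\heartsuit\to\Mod_R^\heartsuit$, the
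$R$-algebra $F(A)$ is faithfully flat.
\end{proposition}

\begin{proof}
The functor $\Hom(\Ocal_X,A\otimes-)$ on $\QCoh(X)^\heartsuit$ is accessible and
left exact. By (F4) there are a cofiltered diagram of sheaves $P_i$ and
compatible maps $x_i:\Ocal_X\to A\otimes P_i$ for which \eqref{eq prorep} is a
bijection, with $E=A$. We define $\theta$ and $\theta^F$ as in construction
\ref{construction theta}, and the square \eqref{eq square} commutes as before.

Steps 1 and 2 of the proof of proposition \ref{prop formula} show that
$\theta(p_*V)$ is an isomorphism for every $V$ in $\QCoh(U)^\heartsuit$. The
only change is that no shifts are needed, since $\Hom(\Ocal_U,-)$ now detects
isomorphisms. The source and target of $\theta$ are left exact, and flat descent
gives an exact sequence $0\to\Ocal_X\to A\to A\otimes A$ whose last two terms
are pushed forward from $U$. Hence
\[
\theta(\Ocal_X):\colim_i\,[P_i,\Ocal_X]\longrightarrow A
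\]
is an isomorphism.

Take $N=\Ocal_X$ and $u=\id_M$ in \eqref{eq square}. Inverting the top arrow
gives a map
\[
s_M:F(A)\otimes_RM\longrightarrow\colim_i\Hom_R(FP_i,M)
\]
which is natural in $M$ and is a section of $\theta^F(M)$. So $F(A)\otimes_R-$
is a subfunctor of a left exact functor. It therefore preserves injections, and
$F(A)$ is flat.

For faithfulness, let $e_i:P_i\to\Ocal_X$ be a map corresponding under
\eqref{eq prorep} to the unit $\Ocal_X\to A$. For each transition map
$P_j\to P_i$, let $e_j$ be its composite with $e_i$. Then
$(\id_A\otimes e_j)\circ x_j$ is the unit, so the $A$-linear map
$\id_A\otimes e_j:A\otimes P_j\to A$ is an epimorphism. As $A\otimes-$ is
faithful, $e_j$ is an epimorphism. Since $F$ preserves cokernels,
$Fe_j:FP_j\to R$ is surjective.

Viewed as a section of $[P_i,\Ocal_X]$, the map $e_i$ is sent by
$\theta(\Ocal_X)$ to the unit of $A$. Thus, for $m\in M$, the element
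$s_M(1\otimes m)$ is represented at each stage $j$ as above by the composite
\[
FP_j\xrightarrow{Fe_j}R\xrightarrow{m}M.
\]
If $m\neq0$ then none of these composites vanish, and so $1\otimes m\neq0$.
Hence $F(A)\otimes_RM\neq0$ whenever $M\neq0$.
\end{proof}

\subsection{Tannaka duality for classical stacks}
\label{subsection descent abelian}

\begin{theorem}\label{thm tannaka abelian}
For every classical geometric stack $Y$, pullback defines an equivalence
\[
\Hom(Y,X)\longrightarrow
\Hom_{\CAlg(\PrL)}(\QCoh(X)^\heartsuit,\QCoh(Y)^\heartsuit).
\]
\end{theorem}

\begin{proof}
By repeatedly taking \v Cech nerves of atlases, we may build $Y$ from spectra of
discrete rings using coproducts and realizations of flat groupoids. Both sides
take these colimits to limits, so we may assume that $Y=\Spec(R)$.

Let $X^\otimes(R)$ now denote the space of tensor functors
$\QCoh(X)^\heartsuit\to\Mod_R^\heartsuit$. By (F3), the fiber of
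$U(R)\to X^\otimes(R)$ over $F$ is the set of $R$-algebra maps $F(A)\to R$. When
$F=f^*$ this is also the fiber of $U(R)\to X(R)$ over $f$, because
$U=\Spec_X(A)$. So the square in the proof of theorem \ref{thm tannaka} is again
cartesian.

Fix $F$, and define $Z$ as in that proof, on discrete $R$-algebras. It satisfies
flat descent, and it is contractible on every $F(A)$-algebra. By proposition
\ref{prop flat abelian} we may descend along $R\to F(A)$, and we conclude that
$Z(R)$ is contractible.
\end{proof}

Theorems \ref{thm tannaka} and \ref{thm tannaka abelian} are the two parts of
theorem \ref{thm main}.

\end{document}
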